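# Equilibrium chiral kinetic theory to all orders in $\hbar$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium Wigner function of a Weyl fermion to all orders in $\hbar$, in an arbitrary stationary electromagnetic field with arbitrary vorticity and acceleration. Existing solutions for such backgrounds stop at $O(\hbar^2)$, where they contain an undetermined function. We fix that function and all its higher-order counterparts. We also obtain the renormalized charge current without any expansion, as a residue plus one integral along the fluid trajectory. Its $\hbar$ expansion is asymptotic, and beyond third order every coefficient is a derivative of a single digamma function. We evaluate the complete $O(\hbar^3)$ current and show that one term in the pressure generates its electromagnetic part.

## I. Introduction

Chiral kinetic theory (CKT) describes massless fermions by a phase-space distribution with quantum corrections [1–3]. Its first order in $\hbar$ gives the chiral magnetic and vortical effects. Nonlinear responses, such as the charge induced jointly by a magnetic field and vorticity [4], begin at second order [5].

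Mameda [6] constructed the $O(\hbar^2)$ theory for spacetime-dependent fields and inferred an equilibrium Wigner function from frame independence. That argument leaves a function $\phi_{(2)}$ free. With the choice $\phi_{(2)}=0$, the kinetic equation holds only if the field is constant or the acceleration vanishes.

Yang, Gao and Pu [7] removed this restriction by finding a particular nonzero $\phi_{(2)}$. Theirs is the most general solution that we know of. It also stops at second order, and it can still be shifted by a homogeneous solution of the Vlasov equation. This freedom matters. With the choices made in Refs. [6,7], the $\omega^2$ term in the charge density of a rotating gas is twice its thermal value. Exact results exist for special backgrounds, namely for vanishing field [8–11] and for rotation about a uniform magnetic field [12].

In this paper we compute the Wigner function of the Gibbs state itself. For any smooth stationary background we obtain three results:

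1. The Wigner function to all orders, Eq. (12), with no free function.
2. An exact formula for the renormalized current, Eq. (22), and the form of its expansion at every order, Eq. (25).
3. The complete third-order current, Eqs. (28)–(30).

The method combines established ideas. The Kubo–Martin–Schwinger (KMS) condition with rotation has been used in Refs. [11,13,14]. Expanding a function of an operator around its symbol goes back to Wigner and Kirkwood [15], and reading local spectral data from the wave kernel to Hörmander [16]. We renormalize by Hadamard point splitting [17]. The Hadamard property of KMS states for everywhere timelike flows was shown in Ref. [18].

Section II gives the transport equations and the spectral function, and Sec. III the equilibrium Wigner function. Section IV performs the momentum integral. Section V evaluates the transport through third order, Sec. VI checks it, and Sec. VII summarizes.

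We take unit charge, the metric $(+,-,-,-)$ and $\varepsilon^{0123}=1$, and define
$$\tilde F_{\mu\nu}=\tfrac12\varepsilon_{\mu\nu\kappa\lambda}F^{\kappa\lambda},\quad \mathcal F=\tfrac14F_{\mu\nu}F^{\mu\nu},\quad \mathcal G=\tfrac14F_{\mu\nu}\tilde F^{\mu\nu},\quad j^\mu=\partial_\lambda F^{\lambda\mu}.$$
Rank-two tensors are multiplied as matrices, so that $(Fq)^\mu=F^\mu{}_\nu q^\nu$. We set $\hbar=1$ and count one power of $\hbar$ for each field strength and each spacetime gradient, as in Ref. [6].

## II. Chiral kinetic theory at all orders

### A. Transport equations

A right-handed field obeys $i\sigma\cdot D\psi=0$, where $D=\partial+iA$, $\sigma^\mu=(1,\boldsymbol\sigma)$ and $\bar\sigma^\mu=(1,-\boldsymbol\sigma)$. For a $2\times2$ kernel $S(x_+,x_-)$ with $x_\pm=x\pm y/2$, we define
$$
e^{i\int_{x_-}^{x_+}A}\,S(x_+,x_-)=\bar\sigma^\mu S_\mu(x,y),\qquad S_\mu(x,p)=\int d^4y\,e^{ip\cdot y}S_\mu(x,y),\tag{1}
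$$
with a straight path. The kernel $\langle\psi^\dagger(x_-)\psi(x_+)\rangle$ gives the Wigner function $\mathcal R_\mu$. The bare current is $2\int_p\mathcal R^\mu$, where $\int_p=\int d^4p/(2\pi)^4$.

Varying the line integral shows that a covariant displacement $\delta x_+\cdot D_++\delta x_-\cdot D_-^*$ of the end points acts on $S_\mu(x,y)$ as
$$
\delta x\cdot\partial_x+\delta y\cdot\partial_y-i\int_{-1/2}^{1/2}ds\,(\delta x+s\,\delta y)F(x+sy)\,y .\tag{2}
$$
The Weyl equation and its adjoint then become [19]
$$
\nabla\cdot\mathcal R=0,\qquad \Pi\cdot\mathcal R=0,\qquad \varepsilon_{\mu\nu\kappa\lambda}\nabla^\kappa\mathcal R^\lambda+4\Pi_{[\mu}\mathcal R_{\nu]}=0 .\tag{3}
$$
Antisymmetrization includes a factor $1/2$, and $\Pi=p+Q$. The operators are
$$
\begin{aligned}
Q_\mu&=-i\int_{-1/2}^{1/2} ds\,s\,F_{\mu\nu}(x-is\partial_p)\partial_p^\nu=-\tfrac1{12}(\partial_p\cdot\partial)F_{\mu\nu}\partial_p^\nu+\dots,\\
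\nabla_\mu&=\partial_\mu-\int_{-1/2}^{1/2} ds\,F_{\mu\nu}(x-is\partial_p)\partial_p^\nu=\partial_\mu-F_{\mu\nu}\partial_p^\nu+P_\mu+\dots,
\end{aligned}\tag{4}
$$
with $P_\mu=\frac1{24}(\partial_p\cdot\partial)^2F_{\mu\nu}\partial_p^\nu$.

### B. Spectral function up to $O(\hbar^3)$

The anticommutator $\rho=\{\psi,\psi^\dagger\}$ is independent of the state. It equals $i(G^R-G^A)$, where the retarded and advanced Green functions satisfy Eq. (3) with the second equation replaced by $\Pi\cdot G=1$. Contracting the third equation with $p^\nu$ and writing $z=p^2$ gives
$$
zG_\mu=p_\mu+\tfrac12\varepsilon_{\mu\nu\kappa\lambda}p^\nu\nabla^\kappa G^\lambda-p_\mu\,Q\cdot G+2p^\nu Q_{[\mu}G_{\nu]} .\tag{5}
$$
For these Green functions $p_0$ lies off the real axis, so division by $z$ is unambiguous. Equation (5) therefore determines every order.

Let $e=Fp$ and $b=\tilde Fp$. A prime on a field denotes $p\cdot\partial$, and $\partial_q=q\cdot\partial$ acts on the field that follows it. Appendix A gives
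$$
\begin{aligned}
G_{(0)}&=\frac pz,\qquad G_{(1)}=-\frac b{z^2},\\
G_{(2)}&=\frac{2F^2p}{z^3}-\frac{2p\,(pF^2p)}{z^4}+\frac{2\,[\,p(p\cdot j)-zj-F'p\,]}{3z^3},\\
G_{(3)}&=\frac{4(\mathcal Fb+\mathcal Ge)+b''+N(p)}{z^4}+\frac{8(pF^2p)\,b}{z^5}-\frac{\Box b}{2z^3},
\end{aligned}\tag{6}
$$
where
$$
N(p)=p\,(\mathcal G'+j\cdot b)+\tfrac43z\tilde Fj+\partial_bFp-\partial_e\tilde Fp+F'b+\tilde FF'p-3(j\cdot p)\,b .\tag{7}
$$
The spectral function follows from the replacement $z^{-m-1}\to(-1)^m\delta_m/m!$. Here $\delta_m=2\pi\,\mathrm{sgn}(p_0)\,\delta^{(m)}(p^2)$ is defined as the discontinuity between $p_0\pm i0$, which specifies it also at $p=0$.

## III. Equilibrium

### A. Gibbs state

A stationary background is a smooth field $F$ on Minkowski space, together with $\beta^\mu$ and $\alpha$ such that
$$
\partial_\mu\beta_\nu+\partial_\nu\beta_\mu=0,\qquad \partial_\mu\alpha=F_{\mu\nu}\beta^\nu .\tag{8}
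$$
The thermal vorticity $\varpi_{\mu\nu}=\partial_\nu\beta_\mu$ is constant, and Eq. (8) implies $\dot F:=\beta\cdot\partial F=[\varpi,F]$. We impose nothing else. Where $\beta$ is future timelike, we write $\beta^\mu=\xi^\mu/T$ with $\xi^2=1$, and $\alpha=-\mu/T$.

Consider the operator
$$
K=i\beta\cdot D+\alpha+i\Sigma,\qquad \Sigma=-\tfrac14\varpi_{\mu\nu}\bar\sigma^\mu\sigma^\nu .\tag{9}
$$
By Eq. (8), $[\beta\cdot D-i\alpha,D_\mu]=-\varpi^\nu{}_\mu D_\nu$, and $\Sigma$ supplies the matching rotation of the spinor. Thus $e^{-i\tau K}$ is a Poincaré transformation combined with a gauge transformation that preserves the Weyl equation. It also preserves $\int d^3x\,\psi^\dagger\psi$, so $K$ is self-adjoint on the space of solutions.

Global equilibrium is the Gibbs state of the second-quantized $K$, defined by the KMS condition. For any self-adjoint one-particle generator, the fermionic algebra has exactly one KMS state at unit inverse temperature. This state is quasifree with occupation $n(K)$, where $n(k)=(e^k+1)^{-1}$ [20]. Hence
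$$
\langle\psi^\dagger(x_-)\psi(x_+)\rangle=[\,n(K)\rho\,](x_+,x_-),\qquad n(K)=\int d\tau\,\hat n_-(\tau)\,e^{-i\tau K},\tag{10}
$$
with $\hat n_\pm(\tau)=1/[2i\sinh\pi(\tau\pm i0)]$. The state exists even if $\beta$ is spacelike far away, so no wall is needed.

### B. Equilibrium Wigner function

Since $K$ commutes with $\rho$, we may let half of it act on each argument. This is Eq. (2) with $\delta x_\pm=\pm\beta(x_\pm)/2$, that is, $\delta x=\varpi y/4$ and $\delta y=\beta(x)$. The remaining terms of $K$ give
$$
\begin{aligned}
\tfrac12[\alpha(x_+)+\alpha(x_-)]&=\alpha+\tfrac12\int_{-1/2}^{1/2}ds\,\mathrm{sgn}(s)\,yF(x+sy)(\beta+s\varpi y),\\
\tfrac i2(\Sigma\,\bar\sigma\cdot q-\bar\sigma\cdot q\,\Sigma^\dagger)&=\tfrac12\bar\sigma\cdot(\tilde\varpi q).
\end{aligned}
$$
Adding them, we find that $K$ acts on $\rho_\mu(x,y)$ exactly as
$$
\mathcal K=i\beta\cdot\partial_y+\alpha+\tfrac12\tilde\varpi+\tfrac i4(\varpi y)\cdot\partial_x+\int_{-1/2}^{1/2}ds\,\big(\tfrac12-|s|\big)\,yF(x+sy)\big[\mathrm{sgn}(s)\beta-\tfrac12\varpi y\big].\tag{11}
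$$

In momentum space $i\partial_y\to p$ and $y\to-i\partial_p$. The leading term of $\mathcal K$ is $k=\beta\cdot p+\alpha$. For a polynomial $h$, the binomial theorem gives $h(\mathcal K)=\sum_m h^{(m)}(k)\Gamma_m/m!$, where $\Gamma_m=\sum_l\binom ml(-k)^{m-l}\mathcal K^l$. We apply this to the series for $e^{-i\tau\mathcal K}$ and integrate over $\tau$ order by order in $\hbar$. Equation (10) becomes
$$
\boxed{\ \mathcal R=\sum_{m\ge0}\frac{n^{(m)}(k)}{m!}\,\Gamma_m\,\rho,\qquad \Gamma_0=1,\qquad \Gamma_{m+1}=\Gamma_m(\mathcal K-k)+[\Gamma_m,k].\ }\tag{12}
$$

Each order of Eq. (12) is a finite sum. Indeed, each step of the recursion either adds a factor $\mathcal K-k$ or removes a derivative. The $O(\hbar^{2l})$ part of $\mathcal K$ is a differential operator of order $2l$, and the only odd part is the constant matrix $\mathcal K_1=\tilde\varpi/2$. Therefore only $m\le3r/2$ contributes at order $\hbar^r$.

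Equation (12) solves the transport equations at every order. Because $\mathcal K$ maps solutions to solutions, $h(\mathcal K)\rho$ solves Eq. (3) for every polynomial $h$. At a given order, each left-hand side of Eq. (3) is a finite sum $\sum_m h^{(m)}(k)c_m$, with $c_m$ independent of $h$. Taking $h=1,k,k^2,\dots$ shows that all $c_m$ vanish, so $h=n$ is a solution too. Thus no equilibrium condition beyond Eq. (8) arises at any order.

To make the low orders explicit, we need the second-order part of Eq. (11) and its commutators:
$$
\begin{aligned}
\mathcal K_2&=\tfrac14(\varpi\partial_p)\cdot\partial_x+\tfrac18\partial_pF\varpi\partial_p-\tfrac1{24}(\partial_\kappa F_{\nu\lambda})\beta^\lambda\partial_p^\kappa\partial_p^\nu,\\
[\mathcal K_2,k]&=\tfrac14\big[(\varpi\beta)\cdot\partial_x+p\varpi^2\partial_p+\mathrm{tr}\,\varpi^2\big]-\tfrac16(\dot F\beta)\cdot\partial_p,\\
[[\mathcal K_2,k],k]&=\tfrac12\beta\varpi^2p-\tfrac14\beta F\varpi\beta .
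\end{aligned}\tag{13}
$$
With $\mathcal L[h]=h'\mathcal K_2+\frac12h''[\mathcal K_2,k]+\frac16h'''[[\mathcal K_2,k],k]$, the Wigner function through third order is
$$
\mathcal R=\sum_{m=0}^3\frac1{m!}\big(n^{(m)}+\mathcal L[n^{(m)}]\big)\mathcal K_1^m\rho+O(\hbar^4).\tag{14}
$$

Its first two orders are the familiar $np\,\delta_0$ and $nb\,\delta_1+\frac12n'\tilde\varpi p\,\delta_0$. At second order we use the Bianchi identity and $\tilde B\tilde A=AB-\frac12\mathrm{tr}(AB)$, valid for antisymmetric $A$ and $B$. This gives
$$
\begin{aligned}
\mathcal R_{(2)}={}&n\rho_{(2)}+n'\Big[\tfrac12\{F,\varpi\}p-\tfrac16(F'\beta+\dot Fp)-\tfrac1{12}(j\cdot\beta)p\Big]\delta_1+n'p\Big[\tfrac12pF\varpi p-\tfrac16pF'\beta\Big]\delta_2\\
&+n''\Big[\tfrac14\varpi^2p-\tfrac1{12}\dot F\beta\Big]\delta_0+n''p\Big[\tfrac14p\varpi^2p-\tfrac16p\dot F\beta\Big]\delta_1+\phi\,p\,\delta_0,
\end{aligned}\tag{15}
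$$
with
$$
\phi=\tfrac1{16}n''\,\mathrm{tr}\,\varpi^2+n'''\big(\tfrac1{12}\beta\varpi^2p-\tfrac1{24}\beta F\varpi\beta\big).\tag{16}
$$
Up to the factor $\mathrm{sgn}(p_0)$, this is the function $\phi_{(2)}$ left open in Ref. [6]. The $n'''$ terms are the particular solution of Ref. [7]. The $n''$ term fixes the remaining freedom of that work. It solves the Vlasov equation by itself, so the kinetic equation cannot detect it.

## IV. Momentum integral

### A. Regularization

The momentum integral is the limit $y\to0$, which we take in position space. The commutator function of the wave operator $(\sigma\cdot D)(\bar\sigma\cdot D)$ is a sum of $\mathrm{sgn}(y^0)\delta(y^2)$ and $\mathrm{sgn}(y^0)\theta(y^2)$ with smooth coefficients [21]. Applying $i\bar\sigma\cdot D$ to it gives $\rho$. Hence, exactly,
$$
\rho_\mu=H^-_\mu-H^+_\mu,\qquad H_\mu=\frac{U_\mu(x,y)}{(y^2)^2}-\frac{V_\mu(x,y)}{16\pi^2}\ln(-\Lambda^2y^2).\tag{17}
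$$
The superscripts $\pm$ mean $y^0\to y^0\pm i0$, and $U$ and $V$ are smooth. The function $V$ is the tail of $\rho$ inside the light cone.

Their Taylor coefficients in $\hbar$ follow from Eq. (6), as shown in Appendix B:
$$
\begin{aligned}
\frac U{(y^2)^2}&=\frac{iy}{2\pi^2(y^2)^2}-\frac{i\tilde Fy}{8\pi^2y^2}-\frac{\partial_yFy-y\,(y\cdot j)}{48\pi^2y^2}+O(y),\\
V&=\tfrac13j+\tfrac i3\Theta y-\tfrac i{12}\Box\tilde Fy+\tfrac1{24}\big[N(y)+\tfrac23y^2\tilde Fj\big]-\tfrac i{24}\big[y^2\mathcal GF+(yF^2y)\tilde F\big]y+O(\hbar^4).
\end{aligned}\tag{18}
$$
Here $\partial_yF$ stands for $y\cdot\partial_xF$, and $\Theta=F^2+\mathcal F$ is the Maxwell stress tensor.

The renormalized current is defined by the Hadamard subtraction
$$
J^\mu(x)=2\lim_{y\to0}\big[\mathcal R^\mu(x,y)+H^{+\mu}(x,y)\big].\tag{19}
$$
We show below that the bracket is smooth, so no average over the direction of $y$ is needed. A smooth local term could be added to $H$. At $y=0$ it must be a multiple of $j^\mu$ on dimensional grounds, and it only redefines the renormalization scale $\Lambda$.

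### B. Exact current

Fix a point $x$ where $\beta$ is future timelike, and put $\Omega=T\varpi$. Follow the fluid trajectory through $x$ for a proper time $t/2$ in each direction. The midpoint and the separation of the two ends are
$$
X=x+\Omega^{-1}\big(\cosh\tfrac{\Omega t}2-1\big)\xi,\qquad Y=2\Omega^{-1}\sinh\tfrac{\Omega t}2\,\xi ,\tag{20}
$$
understood as power series in $\Omega$. Let $\Phi(t)=\oint A$, taken forward along the trajectory and back along the chord. Define
$$
u(t)=2e^{i\Phi}e^{-it\tilde\Omega/2}\frac{U(X,Y)}{(Y^2)^2},\qquad v(t)=-\frac1{8\pi^2}e^{i\Phi}e^{-it\tilde\Omega/2}\,V(X,Y).\tag{21}
$$
At fixed $\xi$, $\Omega$ and $F$, neither function depends on $T$ or $\mu$. The exact current is
$$
\boxed{\ J^\nu=\operatorname*{Res}_{t=0}\frac{\pi Te^{i\mu t}u^\nu(t)}{\sinh\pi Tt}+\lim_{\eta\to0}\Big[\int_{|t|>\eta}dt\,\frac{\pi Te^{i\mu t}v^\nu(t)}{|\sinh\pi Tt|}+v^\nu(0)\ln(\Lambda^2\eta^2)\Big].\ }\tag{22}
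$$
The residue is the coefficient of $1/t$. At large $|t|$ the integral pairs a tempered distribution with a rapidly decreasing function (Appendix C).

To derive Eq. (22), set $h(\tau)=e^{-i\tau\mathcal K}H$. The flow moves $y$ with the future timelike velocity $\beta$, so near $\tau=y=0$ the prescriptions $y^0\pm i0$ and $\tau\pm i0$ agree. Let $\chi(\tau)$ be a smooth cutoff with small support, equal to one near the origin. Using $\hat n_-=\hat n_++\delta(\tau)$ in Eq. (10), we obtain
$$
\mathcal R+H^+=\int d\tau\,\chi\,\big(\hat n_-h_--\hat n_+h_+\big)+\int d\tau\,(1-\chi)\,\hat n\,e^{-i\tau\mathcal K}\rho .\tag{23}
$$

The first integral is smooth in $(x,y)$. The transported separation $Y(\tau)$ is analytic in $\tau$, and for small complex $\tau$ its imaginary part is timelike, so $|Y^2|\ge c\,|\mathrm{Im}\,\tau|^2$. In each product, all singular factors are therefore boundary values from the same side. They obey power bounds in $|\mathrm{Im}\,\tau|$, and so do their $(x,y)$ derivatives. Repeated integration by parts in $\tau$ then bounds every derivative of the integral.

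The second integral is the kernel of $f(K)\rho$ for a Schwartz function $f$. The conditions $p^2=0$ and $\beta\cdot p=0$ have no common solution $p\neq0$ when $\beta$ is timelike. Thus the system $(\sigma\cdot D,K)$ is elliptic near $x$, and the norms of $K^m\psi$ control all derivatives of a solution $\psi$ there. Since every $K^mf(K)$ is bounded, this kernel is smooth as well.

We may now set $y=0$. With $\tau=Tt$, the flow gives
$$2h=e^{i\mu t}\big[u+v\ln(-\Lambda^2Y^2)\big],\qquad \hat n\,d\tau=\frac{T\,dt}{2i\sinh\pi Tt}.$$
The two boundary values of the $u$ term differ by the residue in Eq. (22). For $|t|>\eta$ the logarithm jumps by $2\pi i\,\mathrm{sgn}(t)$, which yields the integral. For $|t|<\eta$, the only term that survives as $\eta\to0$ is $v(0)\ln(-\Lambda^2t^2)/(2\pi it)$. Using the antiderivative $\frac14\ln^2(-\Lambda^2t^2)$ of $\ln(-\Lambda^2t^2)/t$, the difference between the lower and upper sides is $v(0)\ln(\Lambda^2\eta^2)$. This proves Eq. (22).

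### C. Expansion in $\hbar$

Gauss's integral for the digamma function $\Psi$ gives
$$
\ell(\mu,T):=\lim_{\eta\to0}\Big[\int_\eta^\infty dt\,\frac{\pi T\cos\mu t}{\sinh\pi Tt}+\ln\Lambda\eta\Big]=\ln\frac{\Lambda e^{-\gamma_E}}{2\pi T}-\mathrm{Re}\,\Psi\Big(\frac12+\frac{i\mu}{2\pi T}\Big).\tag{24}
$$
Write $u=\sum u_mt^m$ and $v=\sum v_mt^m$. Each power of $t$ in the integral of Eq. (22) acts as $-i\,\partial/\partial\mu$, so
$$
J\simeq u_0+i\mu u_{-1}-\frac{3\mu^2+\pi^2T^2}6u_{-2}-i\,\frac{\mu^3+\pi^2T^2\mu}6u_{-3}+2\sum_{m\ge0}(-i)^m\ell^{(m)}v_m ,\tag{25}
$$
where $\ell^{(m)}=\partial^m\ell/\partial\mu^m$. Appendix C proves that truncation at order $\hbar^r$ leaves an error $O(\hbar^{r+1})$.

Dimensional analysis now fixes the form of every order. The coefficients $u_{m\le0}$ have mass dimension at most three, so the polynomial part of Eq. (25) ends at $O(\hbar^3)$. The tail vanishes when $F=0$, and $v_m$ has dimension $m+3$. A term of order $\hbar^r$ with $s$ field strengths has dimension $r+s$. Therefore **for $r\ge4$, every term contains $s\ge1$ field strengths and depends on $\mu$ and $T$ only through $\ell^{(r+s-3)}$.**

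## V. Equilibrium transport

In the rest frame of $\xi$, define
$$F\xi=(0,\mathbf E),\quad \tilde F\xi=(0,\mathbf B),\quad \Omega\xi=(0,\mathbf a),\quad \tilde\Omega\xi=(0,-\boldsymbol\omega),\quad j=(j^0,\mathbf j),$$
and $\mathbf S=\mathbf E\times\mathbf B$. Here $\mathbf a$ is the acceleration of the fluid, opposite in sign to $a^\mu$ of Ref. [6]. Let $\mathbf D$ be the spatial gradient of comoving quantities, and write $\mathrm{curl}=(\mathbf D+\mathbf a)\times$. Ampère's law then reads $\mathrm{curl}\,\mathbf B=\mathbf j$.

Inserting Eq. (18) into Eq. (21) gives (Appendix D)
$$
\begin{aligned}
\pi^2u^0&=\frac i{t^3}-\frac{i(\omega^2+a^2)}{8t}+\frac{3\boldsymbol\omega\cdot\mathbf B-2\mathbf E\cdot\mathbf a+j^0}{24}+O(t),\\
\pi^2\mathbf u&=-\frac{\boldsymbol\omega}{2t^2}-\frac{i(3\mathbf B+\boldsymbol\omega\times\mathbf a)}{12t}+\frac{(\omega^2+3a^2)\boldsymbol\omega}{48}+\frac{\mathbf E\times\boldsymbol\omega-2\mathbf a\times\mathbf B}{24}+O(t),
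\end{aligned}\tag{26}
$$
and, up to $O(\hbar^4)$,
$$
\begin{aligned}
-192\pi^2v^0&=8j^0+4it\,(E^2+B^2+\boldsymbol\omega\cdot\mathbf j)+t^2(\mathbf B\cdot\mathbf j-2\boldsymbol\omega\cdot\mathbf S),\\
-192\pi^2\mathbf v&=8\mathbf j+2it\,(4\mathbf S-\mathbf D\times\mathbf j-2\mathbf a\times\mathbf j)\\
&\quad+t^2(\mathbf D\times\mathbf S+3\mathbf a\times\mathbf S+2\mathbf E\times\mathbf j)+it^3\,\mathbf E\times\mathbf S .
\end{aligned}\tag{27}
$$

We substitute these into Eq. (25) and collect the spatial terms with Eq. (D5). Up to $O(\hbar^4)$, the charge density is
$$
\boxed{\begin{aligned}
J^0={}&\frac{\mu^3+\pi^2T^2\mu}{6\pi^2}+\frac{3\mu(\omega^2+a^2)+3\boldsymbol\omega\cdot\mathbf B-2\mathbf E\cdot\mathbf a+(1-2\ell)j^0-\ell'(E^2+B^2)}{24\pi^2}\\
&+\frac{\ell''(\mathbf B\cdot\mathbf j-2\boldsymbol\omega\cdot\mathbf S)-4\ell'\,\boldsymbol\omega\cdot\mathbf j}{96\pi^2},
\end{aligned}}\tag{28}
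$$
and the spatial current is
$$
\boxed{\ \mathbf J=\frac{\mu}{4\pi^2}\mathbf B+\Big(\frac{\mu^2}{4\pi^2}+\frac{T^2}{12}+\frac{\omega^2+3a^2}{48\pi^2}\Big)\boldsymbol\omega+\mathrm{curl}\,\big(\mathbf M_{(2)}+\mathbf M_{(3)}\big),\ }\tag{29}
$$
with the magnetizations
$$
\mathbf M_{(2)}=\frac{\mu\boldsymbol\omega-2\ell\,\mathbf B}{24\pi^2},\qquad \mathbf M_{(3)}=\frac{2\ell'\,\mathbf j+\ell''\,\mathbf E\times\mathbf B}{96\pi^2}.\tag{30}
$$
For a left-handed fermion, the odd orders in $\hbar$ change sign.

At second order, the field-dependent terms agree with Ref. [7] up to the definition of $\Lambda$. They include the magneto-vortical charge $\boldsymbol\omega\cdot\mathbf B/8\pi^2$ of Refs. [4,6]. The field-free density is $\mu(\omega^2+a^2)/8\pi^2$, as in the exact solution [10]. References [6] and [7] have instead $\mu(\omega^2+a^2)/4\pi^2$ and $\mu\omega^2/4\pi^2$. Equation (16) accounts for both differences.

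At third order, the $(\omega^2+3a^2)\boldsymbol\omega$ term is known [8–10]. The term linear in a static magnetic field is contained in the one-loop response function of Ref. [22], and the case of uniform $\mathbf B\parallel\boldsymbol\omega$ in Ref. [12]. To our knowledge, the general expressions (28)–(30) are new.

They show that the whole electromagnetic part of the third-order spatial current is a magnetization current. For example, in uniform static fields with the fluid at rest and $T\to0$, the chiral magnetic current acquires the correction
$$\frac{E^2\mathbf B-(\mathbf E\cdot\mathbf B)\mathbf E}{48\pi^2\mu^3},$$
which is perpendicular to $\mathbf E$.

## VI. Consistency with the anomaly and thermodynamics

The derivation used neither the anomaly equation nor a local pressure. Both therefore provide independent checks.

A stationary multiple of $\xi^\mu$ is divergence free. The curl in Eq. (29) is the spatial part of $\partial_\nu(\varepsilon^{\mu\nu\kappa\lambda}M_\kappa\xi_\lambda)$, so it is conserved too. On the remaining terms the divergence acts as $(\mathbf D+\mathbf a)\cdot$, and Eq. (D5) gives
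$$
\begin{aligned}
(\mathbf D+\mathbf a)\cdot(\mu\mathbf B)&=\mathbf E\cdot\mathbf B-2\mu\,\mathbf E\cdot\boldsymbol\omega,\\
(\mathbf D+\mathbf a)\cdot[(\mu^2+\pi^2T^2/3)\boldsymbol\omega]&=2\mu\,\mathbf E\cdot\boldsymbol\omega,\\
(\mathbf D+\mathbf a)\cdot[(\omega^2+3a^2)\boldsymbol\omega]&=0 .
\end{aligned}
$$
Hence $\partial_\mu J^\mu=\mathbf E\cdot\mathbf B/4\pi^2$, which is the covariant anomaly.

Nonanomalous equilibrium currents must also be variations of a local functional [23]. Consider the pressure term
$$
\mathcal P_{(3)}=\frac{\ell'(\mu,T)}{96\pi^2}\,\mathbf B\cdot\mathrm{curl}\,\mathbf B .\tag{31}
$$
Under a stationary variation of the gauge field, $\delta\mathbf B=\mathbf D\times\delta\mathbf A-2\boldsymbol\omega\,\delta\mu$. The operators $\mathbf D\times$ and $\mathrm{curl}$ are adjoint with respect to the spacetime volume. The variation of Eq. (31) therefore gives
$$
\mathbf J=\mathrm{curl}\,\mathbf M,\qquad J^0=\frac{\ell''\,\mathbf B\cdot\mathbf j}{96\pi^2}-2\boldsymbol\omega\cdot\mathbf M,\qquad \mathbf M=\frac{\ell'\,\mathbf j+\mathbf D\times(\ell'\mathbf B)}{96\pi^2}.
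$$
Since $\mathbf D\ell'=\ell''\mathbf E+\ell'\mathbf a$, we have $\mathbf M=\mathbf M_{(3)}$. The single coefficient in Eq. (31) thus reproduces every field-dependent third-order term in Eqs. (28) and (29).

Finally, the only dependence on the renormalization scale is $\partial J^\mu/\partial\ln\Lambda=-j^\mu/12\pi^2$. This is the charge renormalization that Ref. [6] matched to the Euler–Heisenberg theory. Equation (22) shows that it has no correction at any order in $\hbar$, because $v(0)=-j/24\pi^2$ exactly on dimensional grounds.

## VII. Summary

We obtained the Wigner function of the Gibbs state of a Weyl fermion to all orders in $\hbar$, for any stationary electromagnetic field, vorticity and acceleration. It removes the ambiguity of the second-order CKT and requires no further equilibrium condition. The renormalized current is given exactly by Eq. (22), and its expansion involves only polynomials and derivatives of $\ell(\mu,T)$. We evaluated that expansion completely through third order.

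The results concern fermions that interact only with the external field, at points where $\beta$ is timelike. Equation (12) is a formal series. For the current we proved that the expansion is asymptotic, and we do not claim convergence. We have not evaluated the energy-momentum tensor, which requires one more $y$ derivative of Eq. (23).

## Appendix A: Solution at $O(\hbar^3)$

For any antisymmetric $A$,
$$\varepsilon_{\mu\nu\kappa\lambda}\tilde A^{\lambda\tau}=\delta^\tau_\mu A_{\nu\kappa}+\delta^\tau_\nu A_{\kappa\mu}+\delta^\tau_\kappa A_{\mu\nu}.$$
Together with the Bianchi identity, this implies
$$
\begin{gathered}
\varepsilon_{\mu\nu\kappa\lambda}p^\nu e^\kappa q^\lambda=-p_\mu(b\cdot q)-z(\tilde Fq)_\mu+(p\cdot q)b_\mu,\qquad \varepsilon_{\mu\nu\kappa\lambda}\partial^\kappa F^{\lambda\tau}=-\partial^\tau\tilde F_{\mu\nu},\\
F\tilde F=-\mathcal G,\qquad F^2-\tilde F^2=-2\mathcal F,\qquad \tilde F^{\mu\nu}\partial_\nu F_{\mu\lambda}=\partial_\lambda\mathcal G .
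\end{gathered}\tag{A1}
$$

The first two orders of Eq. (5) are immediate. At second order, put $c=[p(p\cdot j)-zj-F'p]/z^2$. The $Q$ terms contribute $c/6$ to $zG_{(2)}$, and the $\partial_x$ term contributes $c/2$. The $-F\partial_p$ term contributes $2F^2p/z^2-2p(pF^2p)/z^3$.

At third order we need
$$
Q_\mu G_{(1)\nu}=-\frac{\tilde F_\nu{}^\kappa\partial_\kappa F_{\mu\lambda}p^\lambda+F'_{\mu\lambda}\tilde F_\nu{}^\lambda-j_\mu b_\nu}{3z^3}+\frac{2b_\nu(F'p)_\mu}{z^4}.
$$
Split $G_{(2)}$ into its $FF$ and $\partial F$ parts. Using Eq. (A1), the six contributions to $zG_{(3)}$ are
$$
\begin{aligned}
Q\text{ on }G_{(1)}:&\quad \frac{p(3\mathcal G'-j\cdot b)+\partial_bFp+F'b-\tilde FF'p-(j\cdot p)b}{3z^3}-\frac{2p\,(bF'p)}{z^4},\\
\partial_x\text{ on }G_{(2)}^{FF}:&\quad \frac{\partial_bFp-\partial_e\tilde Fp-(j\cdot p)b}{z^3},\\
-F\partial_p\text{ on }G_{(2)}^{\partial F}:&\quad \frac{4p(j\cdot b)+4z\tilde Fj+4\tilde FF'p+2F'b-\partial_bFp-5(j\cdot p)b}{3z^3}+\frac{2p\,(bF'p)}{z^4},\\
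-F\partial_p\text{ on }G_{(2)}^{FF}:&\quad \frac{4(\mathcal Fb+\mathcal Ge)}{z^3}+\frac{8(pF^2p)b}{z^4},\\
\partial_x\text{ on }G_{(2)}^{\partial F}:&\quad -\frac{\Box b}{3z^2}+\frac{b''}{3z^3},\\
P\text{ on }G_{(0)}:&\quad -\frac{\Box b}{6z^2}+\frac{2b''}{3z^3}.
\end{aligned}
$$
The first three lines add up to $N(p)/z^3$. The total is Eq. (6).

## Appendix B: Light-cone form of the spectral function

The transforms $d_m=\int_pe^{-ip\cdot y}\delta_m$ are
$$
d_0=-\frac i{2\pi}\mathrm{sgn}(y^0)\delta(y^2),\qquad d_m=-\frac i{8\pi}\mathrm{sgn}(y^0)\theta(y^2)\frac{(y^2/4)^{m-1}}{(m-1)!}\quad(m\ge1).
$$
They obey $\partial_\mu d_m=\frac12y_\mu d_{m-1}$, which also defines $d_{-1}$. For a homogeneous polynomial $q$ of degree $r$, it follows that
$$
\int_pe^{-ip\cdot y}q(p)\,\delta_m=\Big(\frac i2\Big)^r\sum_l\frac{\Box_y^l\,q(y)}{l!}\,d_{m-r+l}.\tag{B1}
$$

The distributions $d_{-1}$, $d_0$ and $d_1$ are the jumps, in the sense of Eq. (17), of
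$$\frac1{\pi^2(y^2)^2},\qquad -\frac1{4\pi^2y^2},\qquad -\frac{\ln(-\Lambda^2y^2)}{16\pi^2},$$
respectively. We apply Eq. (B1) to Eq. (6), using $\mathrm{tr}F^2=-4\mathcal F$, $d_2=y^2d_1/4$ and $\Box_yN(y)=\frac83\tilde Fj$. The last identity follows from Eq. (A1). The coefficient of $d_1$ is $V$, and those of $d_{-1}$ and $d_0$ give $U$. This is Eq. (18). The omitted terms of $U/(y^2)^2$ contain fields of total dimension at least four, and so are $O(y)$.

## Appendix C: Remainder of the expansion

Place the observation point at the origin. The $\hbar$ expansion refers to the backgrounds
$$\hbar F(\hbar x),\qquad \beta(\hbar x),\qquad \alpha(\hbar x),$$
which satisfy Eq. (8) and have fixed $T$, $\mu$ and $\xi$ at the origin. The residue in Eq. (22) is a polynomial in $\hbar$. We split the integral with a smooth cutoff at $|t|\sim\hbar^{-1/2}$.

**Inner region.** Rescaling lengths by $t>0$ gives $v(t)=t^{-3}W(\hbar t^2,\hbar t)$. Here $W(\eta_1,\eta_2)$ is the value of $v(1)$ for the field $\eta_1F(\eta_2x)$ and the flow $\eta_2\Omega$. It is smooth, because the tail depends smoothly on the coefficients of the wave equation.

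Both arguments of $W$ are bounded in the inner region. For $|t|\le1$, $v$ is jointly smooth in $t$ and $\hbar$, and negative $t$ is treated in the same way. The Taylor remainder of $v$ after order $\hbar^r$ is therefore at most $C\hbar^{r+1}(1+|t|)^{2r+2}$. The thermal kernel decays exponentially, so this region contributes an error $O(\hbar^{r+1})$. Extending the integrals of the Taylor polynomial to infinity costs less than any power of $\hbar$.

**Outer region.** Let $g(\tau)$ be the diagonal value of $e^{-i\tau K}\rho$, contracted on both sides with a fixed spinor. Four such contractions determine the current. Since $\rho$ is positive and $e^{-i\tau K}$ is unitary, $g$ is a distribution of positive type. By the Bochner–Schwartz theorem, it is the Fourier transform of a tempered positive measure $d\nu(k)$. This gives the meaning of Eq. (22) at large $|t|$.

Choose a compactly supported $C^4$ function whose Fourier transform is at least $c(1+k^2)^{-3}$. The inverse transform of $(1+k^2)^{-3}$, multiplied by a bump function of positive type, is one. Its pairing with $g$ involves only a fixed interval of $\tau$, on which $g$ has order two and depends smoothly on $\hbar$. Hence $\int(1+k^2)^{-3}d\nu$ is bounded uniformly in $\hbar$.

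The outer part of the thermal kernel has a Fourier transform bounded by $C_m\hbar^m(1+k^2)^{-3}$ for every $m$. Its contribution is therefore smaller than any power of $\hbar$.

## Appendix D: Formulas along the fluid trajectory

On a vector $q=(q^0,\mathbf q)$ in the rest frame,
$$
\begin{aligned}
Fq&=(\mathbf E\cdot\mathbf q,\ q^0\mathbf E+\mathbf q\times\mathbf B),&\tilde Fq&=(\mathbf B\cdot\mathbf q,\ q^0\mathbf B+\mathbf E\times\mathbf q),\\
\Omega q&=(\mathbf a\cdot\mathbf q,\ q^0\mathbf a+\boldsymbol\omega\times\mathbf q),&\tilde\Omega q&=(-\boldsymbol\omega\cdot\mathbf q,\ -q^0\boldsymbol\omega+\mathbf a\times\mathbf q).
\end{aligned}
$$
Stationarity gives $\xi\cdot\partial\mathcal G=0$ and
$$
\partial_0\mathbf E=\boldsymbol\omega\times\mathbf E-\mathbf a\times\mathbf B,\qquad \partial_0\mathbf B=\boldsymbol\omega\times\mathbf B+\mathbf a\times\mathbf E .\tag{D1}
$$

Equation (20) gives $X=x+O(t^2)$ and $Y=t\xi+t^3\Omega^2\xi/24+O(t^5)$. The flux is $\Phi=t^3\,\mathbf E\cdot\mathbf a/12+O(t^5)$. Therefore
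$$
t^3e^{-it\tilde\Omega/2}\frac Y{(Y^2)^2}=\Big(1-\frac{t^2(\omega^2+a^2)}8,\ \ \frac{it}2\boldsymbol\omega-\frac{t^2}{12}\boldsymbol\omega\times\mathbf a-\frac{it^3}{48}(\omega^2+3a^2)\boldsymbol\omega\Big)+O(t^4).
$$
The other two terms of $U$ contribute to $\pi^2u$ the amounts $-\frac i4(\tilde F\xi/t-\frac i2\tilde\Omega\tilde F\xi)$ and $\frac1{24}(j^0,-\partial_0\mathbf E)$. Adding these and the phase $\Phi$ gives Eq. (26).

The tail starts at $O(\hbar^2)$, so through third order we may set $X=x$, $Y=t\xi$ and $\Phi=0$ in it:
$$
-192\pi^2v=8j+2it\big(4\Theta\xi-\Box\tilde F\xi-2\tilde\Omega j\big)+t^2\big[4\tilde\Omega\Theta\xi+N(\xi)+\tfrac23\tilde Fj\big]-it^3\big[\mathcal GF+(\xi F^2\xi)\tilde F\big]\xi .\tag{D2}
$$
With $\boldsymbol\partial$ the inertial gradient, the entries are
$$
\begin{gathered}
\Theta\xi=\big(\tfrac12(E^2+B^2),\ \mathbf S\big),\qquad \Box\tilde F\xi=(0,\ \boldsymbol\partial\times\mathbf j),\qquad \big[\mathcal GF+(\xi F^2\xi)\tilde F\big]\xi=(0,\ -\mathbf E\times\mathbf S),\\
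N(\xi)+\tfrac23\tilde Fj=\big(\mathbf B\cdot\mathbf j+2\boldsymbol\omega\cdot\mathbf S,\ \ \boldsymbol\partial\times\mathbf S+2\mathbf E\times\mathbf j+\mathbf E\times\partial_0\mathbf E+\mathbf B\times\partial_0\mathbf B\big).
\end{gathered}\tag{D3}
$$

At a small displacement $\mathbf r$ the fluid moves with velocity $\boldsymbol\omega\times\mathbf r$. Boosting to that frame gives
$$
\mathbf D\times\mathbf j=\boldsymbol\partial\times\mathbf j-2j^0\boldsymbol\omega,\qquad \mathbf D\times\mathbf S=\boldsymbol\partial\times\mathbf S-(E^2+B^2)\boldsymbol\omega-(\mathbf E\cdot\boldsymbol\omega)\mathbf E-(\mathbf B\cdot\boldsymbol\omega)\mathbf B .\tag{D4}
$$
Equations (D1)–(D4) yield Eq. (27).

The same boost, together with Eq. (8) and the homogeneity relation $(\mu\partial/\partial\mu+T\partial/\partial T)\ell=-1$, gives
$$
\begin{gathered}
\mathbf D\mu=\mathbf E-\mu\mathbf a,\qquad \mathbf DT=-T\mathbf a,\qquad \mathbf D\cdot\mathbf B=-2\boldsymbol\omega\cdot\mathbf E,\\
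D_i\omega_j=(\boldsymbol\omega\cdot\mathbf a)\delta_{ij}-2a_i\omega_j,\qquad D_ia_j=\omega_i\omega_j-\omega^2\delta_{ij}-a_ia_j,\\
\mathbf D\ell=\ell'\mathbf E+\mathbf a,\qquad \mathbf D\ell^{(m)}=\ell^{(m+1)}\mathbf E+m\,\ell^{(m)}\mathbf a\quad(m\ge1).
\end{gathered}\tag{D5}
$$
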